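\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation and Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Ann}{Ann}

\title{Frobenius-Poincar\'e functions and monotone sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mukhopadhyay's theorem that, for a graded triple $(M,R,I)$ in characteristic $p>0$, the normalized Hilbert series of the modules $M/I^{[p^n]}M$ converge to an entire function, uniformly on compact sets. The proof counts elements of bounded degree in the submodules $I^{[p^n]}M$. Once torsion is removed and the degree bound is shifted by a constant, the normalized counts form a bounded non-decreasing sequence. No homological algebra, associativity formula or earlier existence theorem from Hilbert-Kunz theory is used.
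\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof that the \textit{Frobenius-Poincar\'e function} exists. Let $R$ be a finitely generated $\N$-graded algebra over a field $k$ of characteristic $p>0$, let $I$ be a homogeneous ideal of finite colength, and let $M$ be a finitely generated $\Z$-graded $R$-module of dimension $d$. Writing $q=p^n$, put
\begin{equation}\label{eq:Fn}
F_n(y)=\frac{1}{q^{d}}\sum_{j\in\Z}\lambda\big((M/I^{[q]}M)_j\big)\,e^{-iyj/q},\qquad y\in\mathbb C .
\end{equation}
Mukhopadhyay proved in \cite[Theorem 3.1]{Muk} that $(F_n)_n$ converges, uniformly on compact sets, to an entire function. Its value at the origin is Monsky's Hilbert-Kunz multiplicity \cite{Mon}. We reprove this result as Theorem \ref{thm:main}, in the same generality: $k$ is arbitrary, the grading need not be standard, and $R$ need not be reduced or equidimensional.

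The idea is easiest to see when $k$ is perfect and $M=R$ is a domain. Choose $b_1,\dots,b_{p^d}\in R$ linearly independent over $R^p$, and choose $c$ so that they all have degree at most $(p-1)c$. The map
\[
(z_1,\dots,z_{p^d})\longmapsto b_1z_1^p+\dots+b_{p^d}z_{p^d}^p
\]
is injective. If the $z_\nu$ lie in $I^{[q]}$ and have degree at most $t-c$, then the image lies in $I^{[pq]}$ and has degree at most $pt-c$. Hence
\begin{equation}\label{eq:idea}
p^d\,\lambda\big((I^{[q]})_{\le t-c}\big)\ \le\ \lambda\big((I^{[pq]})_{\le pt-c}\big).
\end{equation}
This inequality has no error term. For each real $s$ it says that the bounded sequence $q^{-d}\lambda((I^{[q]})_{\le sq-c})$ is non-decreasing, so this sequence converges. Summation by parts then gives the convergence of $F_n$. For a general module, a map with the same properties comes from the fact that a module over a finite product of fields is a direct sum of copies of those fields.

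The earlier proofs compare the \textit{quotients} by Frobenius powers. Passing to these quotients does not preserve injectivity, and the comparisons come with error terms. In \cite{Muk} the errors are controlled by a bound on $\operatorname{Tor}_1$, obtained from a theorem of Hochster and Huneke \cite{HH}. Degree preserving generic isomorphisms and an associativity formula then reduce the problem to a domain, where a Cauchy estimate is proved. For standard graded rings there are two further routes. One is to take the Fourier transform of Trivedi's Hilbert-Kunz density function \cite{Tri}; see \cite{TW} for density functions of other graded domains. The other is through the $h$-function of Meng and Mukhopadhyay \cite{MM}, which is constructed first for domains and then for modules. These works establish much besides the theorem considered here. For that theorem, working with submodules removes the $\operatorname{Tor}$ and cokernel estimates, the need for degree preserving maps, the reduction to domains and the Cauchy estimate.

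Several ingredients of our proof are borrowed. Comparing a module with its Frobenius pushforward, and using a power of Frobenius to remove nilpotents, go back to \cite{Mon} and are also used in \cite{Muk}. The closest argument is that of Polstra and Tucker \cite[Theorem 3.2]{PT}. They prove the existence of the Hilbert-Kunz multiplicity of a local domain from the same injection as above, by estimating the contribution of its cokernel. Monotonicity on the side of the ideals appears in the $p$-bodies of Hern\'andez and Jeffries \cite{HJ}, which are increasing unions built from the values of a valuation. Expressing the Frobenius-Poincar\'e function as an integral of a cumulative length function is taken from \cite{MM}. Our contribution is the exact inequality \eqref{eq:idea}, in its version for modules (Proposition \ref{prop:monotone}), and the observation that it suffices.

Sections \ref{sec:background} and \ref{sec:existence} contain the whole proof. The proof in \cite{Muk} also yields a rate of convergence, which is not part of the theorem. Section \ref{sec:rate} shows that the present method recovers this rate as well.

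\begin{notation}
Throughout, $k$ is a field of characteristic $p>0$, $\lambda$ denotes dimension over $k$, and $q=p^n$. Graded $k$-algebras are commutative, finitely generated and $\N$-graded, with degree zero piece $k$. For an ideal $J$ we write $J^{[q]}=(f^q \mid f\in J)$; in particular $R^{[q]}=R$. For a graded module $N$ and a \textit{real} number $t$, we set $N_{\le t}=\bigoplus_{j\le t}N_j$. We ignore the trivial case $M=0$.
\end{notation}

\section{Background material}\label{sec:background}

We use graded Noether normalization \cite[Theorem 1.5.17]{BH}: \textit{a graded $k$-algebra of dimension $\delta$ is a finite module over a polynomial subring $k[x_1,\dots,x_\delta]$, where the $x_\nu$ are homogeneous of positive degree.} We also need two standard bounds, both obtained by counting monomials.

\begin{lemma}\label{lem:growth}
Let $N$ be a nonzero finitely generated $\Z$-graded module over a graded $k$-algebra $R$. There is a constant $C$ such that $\lambda(N_{\le t})\le C(1+|t|)^{\dim N}$ for all real $t$.
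\end{lemma}

\begin{proof}
Put $\delta=\dim N$ and let $A=k[x_1,\dots,x_\delta]$ be a graded Noether normalization of $R/\Ann N$. Then $N$ is a graded quotient of a finite direct sum of shifts of $A$, and $A$ has at most $(1+|t|)^\delta$ monomials of degree at most $t$.
\end{proof}

\begin{lemma}\label{lem:support}
For $(M,R,I)$ as in the introduction, there is a constant $C$ such that $(M/I^{[q]}M)_j=0$ for all $q$ and all $|j|>Cq$.
\end{lemma}

\begin{proof}
Write $R=k[r_1,\dots,r_l]$ with the $r_\nu$ homogeneous of positive degree, and choose $a\ge1$ with all $r_\nu^a\in I$. Since $r_\nu^{aq}\in I^{[q]}$, the space $M/I^{[q]}M$ is spanned by the images of the elements $r_1^{a_1}\cdots r_l^{a_l}v$, where $0\le a_\nu<aq$ and $v$ runs over a fixed finite set of homogeneous generators of $M$.
\end{proof}

\section{Existence of Frobenius-Poincar\'e functions}\label{sec:existence}

\begin{theorem}[{\cite[Theorem 3.1]{Muk}}]\label{thm:main}
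Let $R$ be a graded $k$-algebra, $I$ a homogeneous ideal of finite colength, and $M$ a finitely generated $\Z$-graded $R$-module of dimension $d$. Then the functions $F_n$ of \eqref{eq:Fn} converge at every point of $\mathbb C$, uniformly on compact subsets, and their limit $F$ is entire.
\end{theorem}

The simplest example already shows the role of the shift $c$ in \eqref{eq:idea}.

\begin{example}
Let $R=\mathbb F_p[X]$ with $\deg X=1$, and let $I=(X)$. The basis $1,X,\dots,X^{p-1}$ of $R$ over $R^p$ allows $c=1$. For $s\ge1$ we get $q^{-1}\lambda((I^{[q]})_{\le sq-1})=\lfloor (s-1)q\rfloor/q$. These are the truncations of the base $p$ expansion of $s-1$, and they are non-decreasing in $n$. Without the shift, the sequence at $s=1$ would be $1/q$, which decreases.
\end{example}

\begin{remark}\label{rem:perfect}
Frobenius powers commute with extension of ideals along ring maps. So neither $d$ nor $F_n$ changes if we extend scalars to the algebraic closure of $k$, or replace $R$ by $R/\Ann M$ and $I$ by its image. From now on we assume that $k$ is perfect and $\dim R=d$.
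\end{remark}

Fix $m$ such that $r^{p^m}=0$ for every nilpotent $r\in R$, and set $S=\{r^{p^m}\mid r\in R\}$. The ring $S$ is reduced by the choice of $m$. As $k$ is perfect, $S$ is the graded $k$-subalgebra generated by the $p^m$-th powers of a set of homogeneous generators of $R$. Thus $R$ is finite over $S$ and $\dim S=d$. Let $A=k[x_1,\dots,x_d]\subseteq S$ be a graded Noether normalization, with fraction field $L$. Set
\[
V=L\otimes_AM,\qquad T=\ker(M\to V),\qquad N=M/T\subseteq V,\qquad W=N^{\oplus p^d}.
\]
We first check that the torsion $T$ is negligible. We then construct an injection $W\to N$ and read off the monotonicity from it.

\begin{lemma}\label{lem:torsion}
The $R$-submodule $T$ is graded, and there is a constant $C$ such that $\lambda(T_{\le t})\le C(1+|t|)^{d-1}$ for all real $t$.
\end{lemma}

\begin{proof}
Suppose that $0\ne a\in A$ kills $0\ne v\in M$. Then the top degree component of $a$ kills the top degree component $v'$ of $v$. So $v'$ and $v-v'$ lie in $T$, and by induction all components of $v$ do. Since $T$ is a finitely generated torsion module over the domain $A$, either $T=0$ or $\dim_AT\le d-1$. Now apply Lemma \ref{lem:growth} over $A$.
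\end{proof}

In particular $N$ is a graded $R$-module, and so is $W$, with $W_j=N_j^{\oplus p^d}$.

\begin{lemma}\label{lem:map}
There are an injective additive map $\Phi\colon W\to N$ and an integer $c\ge0$ such that
\begin{enumerate}
\item $\Phi(gw)=g^p\,\Phi(w)$ for all $g\in S$ and $w\in W$;
\item $\Phi(W_{\le t-c})\subseteq N_{\le pt-c}$ for all real $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $L\otimes_AS$ is reduced, being a localization of $S$, and is finite dimensional over $L$. It is therefore a finite product of finite field extensions $K$ of $L$. The finitely generated $L\otimes_AS$-module $V$ is a finite direct sum of copies of these fields.

For each such $K$, Frobenius gives $[K^p:L^p]=[K:L]$. Computing $[K:L^p]$ through $L$ and through $K^p$, we get $[K:K^p]=[L:L^p]$. This degree is $p^d$, because $L^p=k(x_1^p,\dots,x_d^p)$. A basis $b_1,\dots,b_{p^d}$ of $K$ over $K^p$ thus gives an additive bijection
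\[
K^{\oplus p^d}\longrightarrow K,\qquad (z_\nu)_\nu\longmapsto\sum_\nu b_\nu z_\nu^p .
\]
Taking the direct sum over the summands of $V$, we obtain an additive bijection $\Phi_0\colon V^{\oplus p^d}\to V$ with $\Phi_0(gw)=g^p\Phi_0(w)$ for $g\in S$.

Let $w_1,\dots,w_l$ be homogeneous generators of $W$ over $S$. Clearing denominators, choose $0\ne a\in A$ such that every $a\Phi_0(w_\nu)$ lies in $N$, and let $\Phi$ be the restriction of $a\Phi_0$ to $W$. It satisfies (1), so its image lies in $N$. It is injective because $a$ acts invertibly on $V$.

Finally, take any integer $c\ge 0$ so large that
\[
\Phi(w_\nu)\in N_{\le p\deg w_\nu+(p-1)c}\qquad\text{for }\nu=1,\dots,l.
\]
Every element of $W_{\le t-c}$ is a sum of elements $gw_\nu$ with $g\in S$ homogeneous and $\deg g+\deg w_\nu\le t-c$. All components of $\Phi(gw_\nu)=g^p\Phi(w_\nu)$ then have degree at most $p(t-c)+(p-1)c=pt-c$. This proves (2).
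\end{proof}

\begin{proposition}\label{prop:monotone}
Let $J$ be a homogeneous ideal of $R$, possibly $R$ itself, and let $s$ be real. The sequence
\[
u_n(J,s)=\frac1{q^d}\,\lambda\big((J^{[q]}N)_{\le sq-c}\big),\qquad n\ge m,
\]
is non-decreasing and bounded. In particular it converges.
\end{proposition}

\begin{proof}
Let $n\ge m$. Every element of $J^{[q]}W$ is a sum of elements $f^qw$ with $f\in J$ and $w\in W$. Since $f^q\in S$, we have $\Phi(f^qw)=f^{pq}\Phi(w)\in J^{[pq]}N$. Together with Lemma \ref{lem:map}(2) for $t=sq$, this shows that $\Phi$ restricts to an injection
\[
\big((J^{[q]}N)_{\le sq-c}\big)^{\oplus p^d}\ \hookrightarrow\ (J^{[pq]}N)_{\le spq-c}.
\]
By Lemma \ref{lem:map}(1), this injection is semilinear for the automorphism $\alpha\mapsto\alpha^p$ of $k$, so it preserves linear independence over $k$. Comparing dimensions and dividing by $(pq)^d$ gives $u_n(J,s)\le u_{n+1}(J,s)$. Moreover $u_n(J,s)\le q^{-d}\lambda(M_{\le sq-c})$, which is bounded by Lemma \ref{lem:growth}.
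\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Consider the step functions
\[
h_n(s)=\frac1{q^d}\,\lambda\big((M/I^{[q]}M)_{\le sq-c}\big).
\]
The graded exact sequence $T\to M/I^{[q]}M\to N/I^{[q]}N\to0$ gives
\begin{equation}\label{eq:compare}
0\ \le\ h_n(s)-\big(u_n(R,s)-u_n(I,s)\big)\ \le\ q^{-d}\lambda(T_{\le sq-c}).
\end{equation}
The right side tends to zero by Lemma \ref{lem:torsion}. So by Proposition \ref{prop:monotone}, the limit $h(s)=\lim_nh_n(s)$ exists for every real $s$.

By Lemma \ref{lem:support}, there is $B>0$, independent of $n$, such that $(j+c)/q\in[-B,B]$ whenever $(M/I^{[q]}M)_j\ne0$. In the identity
\[
e^{-iyx}=e^{-iyB}+iy\int_x^Be^{-iys}\,ds,
\]
put $x=(j+c)/q$, multiply by $q^{-d}\lambda((M/I^{[q]}M)_j)$, and sum over $j$. As $(j+c)/q\le s$ is equivalent to $j\le sq-c$, the result is
\begin{equation}\label{eq:parts}
e^{-iyc/q}F_n(y)=h_n(B)e^{-iyB}+iy\int_{-B}^Bh_n(s)e^{-iys}\,ds.
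\end{equation}
Since $0\le h_n\le h_n(B)$ and $(h_n(B))_n$ converges, the functions $h_n$ are uniformly bounded. Define $F(y)$ to be the right side of \eqref{eq:parts} with $h$ in place of $h_n$. For $|y|\le\rho$ we have
\begin{equation}\label{eq:uniform}
\big|e^{-iyc/q}F_n(y)-F(y)\big|\ \le\ e^{\rho B}\Big(|h_n(B)-h(B)|+\rho\int_{-B}^B|h_n(s)-h(s)|\,ds\Big),
\end{equation}
and the right side tends to zero by dominated convergence. On the disc $|y|\le\rho$, the function $F$ is bounded and $e^{iyc/q}\to1$ uniformly. Hence $F_n\to F$ uniformly on this disc. Each $F_n$ is a finite sum of exponentials, and a locally uniform limit of entire functions is entire \cite[Chapter 5, Theorem 1]{Ahl}. So $F$ is entire.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

Running the same argument with the inverse of $\Phi_0$ gives a non-increasing sequence, which bounds the limit of $u_n(J,s)$ from above. This recovers the estimate implicit in the proof in \cite{Muk}.

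\begin{proposition}
In Theorem \ref{thm:main}, $F_n-F=O(1/q)$ uniformly on each compact subset of $\mathbb C$.
\end{proposition}

\begin{proof}
If $d=0$, then $I^{[q]}M$ is independent of $n$ for large $n$, and the claim follows from $e^{-iyj/q}=1+O(1/q)$. Assume $d\ge1$, and keep the notation of Section \ref{sec:existence}.

Let $v_1,\dots,v_r$ be homogeneous generators of $N$ over $S^p$. Choose $0\ne a'\in A$ such that $\Psi=a'\Phi_0^{-1}$ sends every $v_\nu$ into $W$. The map $\Psi$ is additive and injective, and $\Psi(g^pv)=g\Psi(v)$ for $g\in S$. Hence $\Psi(N)\subseteq W$. Any sufficiently large $c$ works in Lemma \ref{lem:map}, so we may assume that $c$ also satisfies
\[
\Psi(v_\nu)\in W_{\le(\deg v_\nu+(p-1)c)/p}\qquad\text{for }\nu=1,\dots,r.
\]
Applying $\Psi$ to the elements $g^pv_\nu$ with $g\in S$ homogeneous, we find $\Psi(N_{\le pt+c})\subseteq W_{\le t+c}$. For $n\ge m$ and $f\in J$ we have $\Psi(f^{pq}v)=f^q\Psi(v)$, so $\Psi(J^{[pq]}N)\subseteq J^{[q]}W$. Comparing dimensions as in Proposition \ref{prop:monotone}, we see that
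\[
U_n(J,s)=\frac1{q^d}\,\lambda\big((J^{[q]}N)_{\le sq+c}\big)
\]
is non-increasing for $n\ge m$. As $u_n\le U_n$, it follows that for $n\ge m$,
\[
0\ \le\ \lim_{n'\to\infty}u_{n'}(J,s)-u_n(J,s)\ \le\ U_n(J,s)-u_n(J,s)\ \le\ \frac1{q^d}\sum_{sq-c<j\le sq+c}\lambda(N_j).
\]
A monomial of $A$ of given degree is determined by its first $d-1$ exponents, and $N$ is finite over $A$. Therefore $\lambda(N_j)=O((1+|j|)^{d-1})$, and the last expression is $O(1/q)$ uniformly for $|s|\le B$. By \eqref{eq:compare} and Lemma \ref{lem:torsion}, $h_n-h=O(1/q)$ uniformly on $[-B,B]$. The claim now follows from \eqref{eq:uniform} and $e^{iyc/q}=1+O(1/q)$.
\end{proof}

\end{document}
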